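\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oG}{\overline{G}}
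\newcommand{\tI}{\widetilde{I}}

\title{\bfseries Finite groups with few real $2$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng and Jiang determined the finite groups whose only real $2$-block is the principal one. We determine the finite groups with exactly two real $2$-blocks. This yields the finite groups with exactly two $2$-blocks, and so extends a theorem of Harris at the prime $2$. For an arbitrary number of real $2$-blocks, we describe $G/\OO_{2'}(G)$ in terms of bounded data. The description has a converse when $\OO_{2'}(G)$ contains no non-trivial real element.
\end{abstract}

\section{Introduction}

How much does the number of $p$-blocks of a finite group say about its structure? Harris \cite{harris} described the groups with one $p$-block. For odd $p$, Liu and Willems \cite{LW} described the groups $G$ with two $p$-blocks, assuming that $\OO_p(G)=1$ and $\mathrm F^*(G)\neq\mathrm F(G)$.

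A block is \emph{real} if complex conjugation preserves its set of irreducible characters. We write $r(G)$ for the number of real $2$-blocks of $G$. McHugh and Schaeffer Fry \cite{MSF} found the quasi-simple groups with $r(G)=1$, and Zeng and Jiang \cite{ZJ} then found all finite groups with $r(G)=1$. Here we settle the case $r(G)=2$ and prove a structure theorem for every value of $r(G)$.

We need some notation. Put $\OO(G)=\OO_{2'}(G)$ and $\oG=G/\OO(G)$, and let $c(G)$ be the number of real conjugacy classes of $G$ contained in $\OO(G)$. Let
\[
\cM=\{M_{11},\,M_{23},\,\PSL_3(3),\,\PSU_3(3)\}.
\]
Let $\cL$ consist of the simple groups of Lie type in characteristic $2$, not counting $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$. The \emph{type} of a component $L$ is $L/\ZZ(L)$. We call a component $L$ of $\oG$ \emph{inert} if its type is $M_{22}$ or $M_{24}$, or if its type lies in $\cM$ and $L\CC_{\oG}(L)$ contains every $2$-element of $\oG$. The other components are \emph{active}. Let $I$ and $U$ be the products of the inert and of the active components, respectively. In this language, \cite[Theorem A]{ZJ} says that $r(G)=1$ if and only if $c(G)=1$ and $U=1$.

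Let $\tI$ be the last term of the derived series of the preimage of $I$ in $G$. Put
\[
F=\mathrm F^*(\oG),\qquad W=\CC_{\oG}\bigl(\OO_2(\oG)I\bigr)F/F .
\]
The group $W$ embeds in $\Out(U/\ZZ(U))$. Let $w(G)$ be the number of real classes of $\oG/F$ that consist of odd-order elements of $W$. Finally, we define two finite lists. As usual, $\PSL^+=\PSL$ and $\PSL^-=\PSU$.
\begin{itemize}
\item[$\cA_1$:] $\mathsf A_n$ and $\mathsf S_n$ for $n\in\{7,9,11,13\}$; the groups $\mathsf S_6$, $M_{10}$, $\mathrm{P\Gamma L}_2(9)$, $G_2(2)$, ${}^2F_4(2)$; the almost simple groups with socle $M_{12}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_2$ or $B$.
\item[$\cA_2$:] $McL$ and $Th$; the groups between $\PSL_n^\epsilon(q)$ and $\PGL_n^\epsilon(q)$, where $\epsilon=\pm$ and $(n,q)$ is $(3,5)$, $(3,7)$, $(4,3)$ or $(5,3)$; the groups $S\wr\mathsf S_2$ and $S\wr\mathsf S_3$ with $S\in\{M_{11},M_{23},\PSU_3(3)\}$.
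\end{itemize}

\begin{mainthm}\label{A}
A finite group $G$ has exactly two real $2$-blocks if and only if one of the following holds.
\begin{enumerate}[\rm(1)]
\item $c(G)=1$, $U$ is a single component with type in $\cL$, and $w(G)=1$.
\item $c(G)=1$ and $\oG/\CC_{\oG}(U)$ belongs to $\cA_1\cup\cA_2$.
\item $c(G)=2$, $U=1$, and both of the following hold.
\begin{enumerate}[\rm(i)]
\item $\tI\cap\OO(G)$ contains no non-trivial real element of $G$.
\item If $V$ is a chief factor of $G$ in $\OO(G)$ with $|V|=9$ and $G/\CC_G(V)\cong\GL_2(3)$, then the centralizer of $\CC_G(V)/\OO(G)$ in $\oG$ is a $2$-group.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Neither condition in (3) can be dropped. The groups $3.M_{22}.2$ and $3^3{:}\SL_3(3)$ violate only (i), and $\mathrm{AGL}_2(3)$ violates only (ii). As in \cite{ZJ}, the action on $\OO(G)$ is described by a condition on conjugacy classes. We do not list the linear groups that can be induced on chief factors when $c(G)=2$. In the next result they are transitive on the non-zero vectors, so they are known by Hering's theorem.

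\begin{maincor}\label{B}
A finite group $G$ has exactly two $2$-blocks if and only if no inert component of $\oG$ has type in $\cM$ and one of the following holds.
\begin{enumerate}[\rm(1)]
\item $\OO(G)=1$, $U$ is a single component with type in $\cL$, and $W$ is a $2$-group.
\item $\OO(G)=1$ and $G/\CC_G(U)$ belongs to $\cA_1$.
\item $V=\OO(G)$ is a non-trivial elementary abelian group, $G$ is transitive on $V\smallsetminus\{1\}$, $U=1$ and $\tI\cap V=1$. Moreover, if $|V|=9$, then the centralizer of $\CC_G(V)/V$ in $\oG$ is a $2$-group.
\end{enumerate}
\end{maincor}

Our last theorem concerns any number of real $2$-blocks.

\begin{mainthm}\label{C}
Let $G$ be a finite group and let $n$ be the number of active components of $\oG$. Let $h$ be the largest order of a simple group outside $\cL$ that is the type of an active component, with $h=2$ if there is no such group.
\begin{enumerate}[\rm(1)]
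\item At most $r(G)-c(G)$ components of $\oG$ have type outside $\cM\cup\{M_{22},M_{24}\}$. This bound is attained for every value of $r(G)$.
\item The numbers $c(G)$, $n$, $h$ and $w(G)$ are bounded in terms of $r(G)$ alone.
\item Conversely, if $c(G)=1$, then $r(G)\le w(G)h^n$.
\end{enumerate}
\end{mainthm}

Without the hypothesis $c(G)=1$, these four numbers do not bound $r(G)$; an example ends the paper.

From \cite{ZJ} we take the separate treatment of $\OO(G)$ and of the components, the use of semisimple characters, and the idea of placing complex conjugate characters on interchanged components. We replace the character extension arguments of \cite{ZJ} by a two-sided estimate for the number of real blocks covering a given block (Theorem~\ref{cover}), whose lower bound is due to Gow and Murray \cite{GM21}. The proofs use the classification of finite simple groups and published character tables.

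Section 2 contains background material and a result on linear groups. Section 3 proves the covering estimate and counts real blocks of simple groups. The main results are proved in Section 4.

\section{Preliminaries}

All groups are finite. Blocks and Brauer characters are taken at the prime $2$, unless another characteristic is named. Facts about individual simple groups and their characters are taken from \cite{atlas,abc}.

\subsection{Characters and conjugacy classes}

Let $M\unlhd G$. By Brauer's permutation lemma, the number of $G$-orbits on $\IBr(M)$ closed under complex conjugation equals the number of real classes of $G$ consisting of odd-order elements of $M$. If $|G:M|$ is odd, then every real $G$-invariant $\theta\in\Irr(M)$ has a unique real extension to $G$ \cite{richards}.

\begin{lem}\label{odd}
Let $Y\le K$ be normal subgroups of $G$ of odd order.
\begin{enumerate}[\rm(1)]
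\item Every real element of $G/Y$ in $K/Y$ is the image of a real element of $G$.
\item $K$ contains no non-trivial real element of $G$ if and only if $\OO^{2'}(G)$ centralizes $K$.
\end{enumerate}
\end{lem}
\begin{proof}
A real element is inverted by some $2$-element $g$. If $g$ inverts $xY$, then $y\mapsto(y^{-1})^g$ is a permutation of $2$-power order of the set $xY$, so it has a fixed point. This proves (1). If a $2$-element acts non-trivially on $K$, then one of its powers $t$ acts as an involution, and $t$ inverts some $x^{-1}x^t\ne1$. This proves one implication in (2), and the other is clear.
\end{proof}

\begin{lem}\label{perm}
Let $\Pi$ be a permutation group on $\Delta$. Suppose that every point is moved by a $2$-element, and that no element has more than $m$ points in cycles of length $2$. Then $|\Delta|\le4m^4$.
\end{lem}
\begin{proof}
Let $g$ be a $2$-element and $a\ge1$. The points in $2^a$-cycles of $g$ lie in $2$-cycles of $g^{2^{a-1}}$. Hence $g$ moves at most $m^2$ points. By averaging, a Sylow $2$-subgroup $P$ moves at most $2m^2$ points. Suppose that $P$ moves $d$ points of an orbit $\Delta'$, so that $d\geq1$. If $|\Delta'|>d^2$, averaging over $\Pi$ gives a conjugate of $P$ whose support in $\Delta'$ is disjoint from that of $P$. This contradicts Sylow's theorem for the group induced on $\Delta'$. So $|\Delta'|\le d^2$, and we sum over the orbits.
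\end{proof}

\subsection{Blocks}

Our reference for block theory is \cite{navarro}. We write $b^\circ$ for the complex conjugate of a block $b$. A block $b$ of $M\unlhd G$ is \emph{$G$-real} if $b^\circ$ is $G$-conjugate to $b$. The conjugating element can then be taken to be a $2$-element. Let $r_G(M)$ be the number of $G$-orbits of $G$-real blocks of $M$. A real block of $G$ covers only $G$-real blocks of $M$.

If $K\unlhd G$ has odd order, then the blocks of $G/K$ are the blocks of $G$ covering $1_K$, and $r_G(K)$ is the number of real classes of $G$ in $K$. In particular,
\begin{equation}\label{quot}
r(G)=r(G/K)\quad\text{if $K$ contains no non-trivial real element of $G$.}
\end{equation}
If $Z$ is a central $2$-subgroup of $G$, we identify the blocks of $G$ with those of $G/Z$ by domination. We shall use the following known facts.
\begin{enumerate}[(F1)]
\item A simple group has a unique real block if and only if it lies in $\cM\cup\{M_{22},M_{24}\}$ \cite[Theorem 1.1]{MSF}. These six groups have outer automorphism groups of order at most $2$. Their Schur multipliers are trivial, except that the multiplier of $M_{22}$ has order $12$.
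\item $M_{22}$ and $M_{24}$ have one block. Over each non-trivial character of its centre, $3.M_{22}$ has exactly two blocks, of defects $7$ and $0$.
\item $M_{11}$, $M_{23}$, $\PSL_3(3)$ and $\PSU_3(3)$ have $2$, $2$, $4$ and $2$ non-principal blocks, respectively. For the last two groups, an outer automorphism maps each block to its complex conjugate.
\item If $S\in\cL$, then the only non-principal block of $S$ is the defect zero block of the Steinberg character \cite[Theorem 6.18]{CE}. Also $\Out(S)$ has a normal $2$-complement, by \cite[Theorem 2.5.12]{GLS}.
\end{enumerate}

\subsection{Finite groups of Lie type}\label{lie}

Let $S$ be a simple group of Lie type in odd characteristic. Let $G$ be its group of inner-diagonal automorphisms, and let $G^*$ be the dual group, which is of simply connected type. We recall some facts from \cite{CE,DM}.

Each Lusztig series $\mathcal E(G,s)$ contains a unique semisimple character $\chi_s$, and $\overline{\chi_s}=\chi_{s^{-1}}$. The linear characters of $G/S$ correspond to the elements $z\in\ZZ(G^*)$, and multiplication by such a character maps $\mathcal E(G,s)$ to $\mathcal E(G,sz)$. Automorphisms of $G$ permute the series through automorphisms of $G^*$ \cite{taylor}. By Brou\'e and Michel \cite{BM}, each block of $G$ has a \emph{label}. This is a semisimple element $s\in G^*$ of odd order, unique up to conjugacy, such that the block lies in the union of the series $\mathcal E(G,st)$ over the $2$-elements $t\in\CC_{G^*}(s)$. For $G=\PGL_n^\epsilon(q)$ the label determines the block \cite{broue}.

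Two blocks of $G$ covering the same block $b$ of $S$ differ by a linear character of $G/S$. So $b$ also has a label, defined up to conjugacy and multiplication by central elements of odd order. The order of the label modulo $\ZZ(G^*)$ depends only on the $\Aut(S)$-orbit of $b$.

\begin{lem}\label{bs}
If $s\in G^*$ is real, semisimple and of odd order, then $S$ has a real block $b_s$ with label $s$. Elements of different orders give blocks that are not $\Aut(S)$-conjugate.
\end{lem}
\begin{proof}
The norm of $(\chi_s)_S$ is the number of linear characters of $G/S$ that fix $\chi_s$ under multiplication. This number is odd, since $sz$ can be conjugate to $s$ only if $z$ has odd order. So the real character $(\chi_s)_S$ has an odd number of distinct irreducible constituents, and one of them is real. Let $b_s$ be its block. The last assertion holds because $\langle s\rangle\cap\ZZ(G^*)=1$.
\end{proof}

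\subsection{Linear groups}

Let $V$ be a finite vector space over $\mathbb F_p$, where $p$ is an odd prime.

\begin{thm}[{Hering; see \cite[Appendix 1]{liebeck}}]\label{hering}
If $H\le\GL(V)$ is transitive on the non-zero vectors, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $H\le\Gamma\mathrm L_1(|V|)$.
\item $|V|=p^2$ with $p\in\{3,5,7,11,23\}$, and $Q_8\unlhd H$.
\item $|V|=81$, $2_-^{1+4}\unlhd H$ and $H/2_-^{1+4}\le\mathsf S_5$.
\item $H$ has an irreducible quasi-simple normal subgroup. This subgroup is $\SL_2(5)$, $\SL_2(13)$, or a special linear or symplectic group acting on its natural module.
\end{enumerate}
\end{thm}

In case (d) the normal subgroup has cyclic centralizer, so it is the only component of $H$, and $\OO_2(H)$ is cyclic. We call a non-zero vector \emph{real} if some element of $H$ negates it.

\begin{thm}\label{linear}
Let $H\le\GL(V)$ be irreducible, and suppose that the real vectors form a single orbit.
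\begin{enumerate}[\rm(1)]
\item If $R\ne1$ is a normal $2$-subgroup of $H$, then $-1\in R$. Hence $H$ is transitive on the non-zero vectors.
\item If $E\neq1$ is a normal product of components with types in $\cM\cup\{M_{22},M_{24}\}$, then $|V|=27$ and $E=\SL_3(3)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Decompose $V$ into weight spaces for $\Omega_1(\ZZ(R))$. All the weights are non-trivial. If $v_1,v_2$ have different weights, some element negates both. Then $v_1$ and $v_1+v_2$ are real, but only $v_1$ is a weight vector, a contradiction. So there is just one weight, and $-1\in R$.

(2) If $H$ is transitive, we apply Theorem~\ref{hering}. Assume that it is not. Then $\OO_2(H)=1$, so $\ZZ(E)$ has odd order. Let $L$ be a component of $E$ and $t\in L$ an involution.

\emph{We first show that $E=L$ acts irreducibly.} Call a vector \emph{pure} if it generates an irreducible module for each component of $E$. Start with a non-zero vector that is negated by $t$ and lies in an irreducible $L$-submodule. For each other component $L'$ in turn, apply an element of $\mathbb F_pL'$ that moves the vector to a non-zero vector in an irreducible $L'$-submodule. The result is a pure vector negated by $t$. Hence all real vectors are pure.

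Suppose that $V_1\oplus V_2\le V$ for non-trivial irreducible $L$-modules $V_i$. As $L$ is perfect, $[V_i,t]$ has positive even dimension over $\mathrm{End}_L(V_i)$. So we can choose $0\ne v_1\in[V_1,t]$ and $v_2\in[V_2,t]$ such that no $L$-homomorphism maps $v_1$ to $v_2$. Then $v_1+v_2$ is real but not pure. Therefore $[V,L]$ is irreducible for $L$, and any other component $L'$ centralizes it. If $t'\in L'$ is an involution, the sum of non-zero vectors from $[V,t]$ and $[V,t']$ is negated by $tt'$ and is not pure. Thus $E=L$ and $V=[V,L]$.

\emph{A counting argument.} Let $S=L/\ZZ(L)$ and $\mathbb F_s=\mathrm{End}_L(V)$. From now on, lines and dimensions are taken over $\mathbb F_s$. The lines containing real vectors form one $H$-orbit. Since $\CC_H(L)$ consists of scalars, they form at most $|\Out(S)|$ orbits under $L$. Let $\ell$ be such a line and let $y\in L$. The number of lines in the $L$-orbit of $\ell$ on which $y$ acts as $-1$ is
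\begin{equation}\label{count}
|\CC_L(y)|\cdot|\{y'\in y^L: y'\text{ acts as $-1$ on }\ell\}|\,/\,|L_\ell|,
\end{equation}
where $L_\ell$ is the stabilizer of $\ell$. At most $|L_\ell|/(2|\ZZ(L)|)$ elements of $L_\ell$ act as $-1$ on $\ell$. So the even number $m=\dim[V,t]$ satisfies
\begin{equation}\label{ineq}
(s^m-1)/(s-1)\le|\Out(S)|\,|\CC_S(t)|/2 .
\end{equation}

For $M_{22}$ and $M_{23}$ the right side is at most $1344$. These groups have a subgroup $2^4$ whose normalizer is transitive on its $15$ non-trivial characters. So $m\ge8$, and the left side is at least $3280$. For $M_{24}$ the right side is at most $10752$. The orbits of $2^6{:}3.\mathsf S_6$ on the non-trivial characters of $2^6$ have lengths $18$ and $45$. By averaging, some involution has $m\ge10$, and the left side is at least $29524$. So these three types do not occur.

For $M_{11}$, $\PSL_3(3)$ and $\PSU_3(3)$ the right side of \eqref{ineq} is $24$, $48$ and $96$, respectively. Hence $m=2$, or else $m=4$, $s=3$ and $S\ne M_{11}$. Apart from the natural modules of $\SL_3(3)$, on which $L$ is transitive, the tables in \cite{atlas,abc} leave three cases.

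\emph{Case 1: $S=\PSU_3(3)$, $s=9$ and $\dim V\in\{3,6\}$; or $S=\PSL_3^\pm(3)$, $s=3$ and $\dim V=7$.} Here $L$ preserves a non-degenerate hermitian form with $m=2$, or a non-degenerate quadratic form with $m=4$. The non-degenerate subspace $[V,t]$ contains both isotropic and non-isotropic non-zero vectors. These are not $H$-conjugate, a contradiction.

\emph{Case 2: $s=3$, and either $S=M_{11}$ with $\dim V=5$, or $S=\PSL_3(3)$ with $\dim V=6$.} Here $H=L$, since $-1\notin H$ and no outer automorphism preserves $V$. Let $g\in L$ have order $8$. Its eigenvalues include $-1$, a primitive fourth root of unity and a primitive eighth root of unity. So each of $g,g^2,g^4$ negates a line. Hence a Sylow $2$-subgroup $P$ of $L_\ell$ contains elements of orders $8$, $4$ and $2$ acting as $-1$ on $\ell$. The first and the last of these generate a Sylow $2$-subgroup of $L$, which is semidihedral of order $16$. But a linear character of that group with value $-1$ on these two generators is trivial on all elements of order $4$. This is a contradiction.

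\emph{Case 3: $S=\PSU_3(3)$, $p\ne3$, and $V$ affords a non-real character of degree $7$.} There is a non-real element $u$ with $u^2=t$ and $|\CC_L(u)|=96$, such that the character values on $t$ and $u$ are $3$ and $-1\pm2i$. Thus $u$ acts on $[V,t]$ as a scalar of order $4$, and it negates a $3$-dimensional subspace. It follows that $s\geq5$, and that at most a quarter of the elements of $L_\ell$ act as $-1$ on $\ell$. These elements are closed under inversion, so at most half of them are conjugate to $u$. Now \eqref{count} gives $s^2+s+1\le2\cdot96/8=24$, the final contradiction.
\end{proof}

\section{Real blocks}

The lower bound in part (2) of the next theorem is contained in \cite[Theorem 4]{GM21}. The proof below gives both bounds at once. It uses the graded algebra from Dade's theory of block extensions \cite{dade}.

\begin{thm}\label{cover}
Let $M\unlhd G$, and let $b$ be a block of $M$ with defect group $D$ and stabilizer $T$. Let $\mathcal X$ be the set of classes of $T/M$ that contain the image of an odd-order element of $\CC_T(D)$.
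\begin{enumerate}[\rm(1)]
\item At most $|\mathcal X|$ blocks of $G$ cover $b$.
\item If $b$ is $G$-real, then the number of real blocks of $G$ covering $b$ is at least $1$. It is at most the number of classes in $\mathcal X$ whose elements are real in $G/M$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $k$ be an algebraically closed field of characteristic $2$, and let $e\in kM$ be the idempotent of $b$. By the Fong--Reynolds theorem, the relative trace from $T$ to $G$ maps the primitive idempotents of $Z=\ZZ(kTe)$ bijectively to the idempotents of the blocks covering $b$.

The algebra $\Gamma=(kTe)^M$ of $M$-fixed points is graded by $T/M$, and $\Gamma_1=\ZZ(kMe)$ is local. For $x\in T/M$, let $J_x$ be the set of non-units of $\Gamma$ lying in $\Gamma_x$. If $\Gamma_x$ contains a unit $u$, then $\Gamma_x=u\Gamma_1$ and $J_x$ has codimension $1$ in $\Gamma_x$. Otherwise $J_x=\Gamma_x$. Thus $J=\bigoplus J_x$ is an ideal. It is spanned by nilpotent elements, so it is nilpotent.

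Put $A=Z/(Z\cap J)$. Then $A=\bigoplus A_\cK$, where $\cK$ runs over the classes of $T/M$ and $A_\cK$ is the image of the elements of $Z$ supported on $\cK$. Such an element is determined by its component at any one $x\in\cK$, so $\dim A_\cK\le1$. If $A_\cK\ne0$, then $\Gamma_x$ contains a unit $u$. The Brauer homomorphism $\mathrm{Br}_D$ does not annihilate $e$, so it does not annihilate $u$. Hence the coset $x$ meets $\CC_T(D)$. Block idempotents are supported on elements of odd order. Therefore the span $A_0$ of the idempotents of $A$ lies in $A'=\bigoplus_{\cK\in\mathcal X}A_\cK$. This proves (1).

For (2), let $a\mapsto a^\circ$ be the linear extension of inversion to $kG$, and choose $g\in G$ with $(e^\circ)^g=e$. Then $g$ normalizes $T$ and $g^2\in T$. The map $a\mapsto(a^\circ)^g$ induces an automorphism $\sigma$ of $A$ with $\sigma^2=1$, and $\sigma$ maps $A_\cK$ to $A_{(\cK^{-1})^g}$. The real blocks covering $b$ correspond to the primitive idempotents fixed by $\sigma$. If there were none, we could write $1=f+\sigma(f)$. Taking components in $A_{\{1\}}=k$ would give $1=0$.

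Finally, regard $A$ as a module for a group of order $2$ via $\sigma$. Since $A$ is the direct sum of $A_0$ and its radical, $A_0$ is a direct summand of $A'$. The number of one-dimensional indecomposable summands of $A_0$ is the number of fixed primitive idempotents. For $A'$ it is the number of $\cK\in\mathcal X$ with $A_\cK\ne0$ and $(\cK^{-1})^g=\cK$. The Krull--Schmidt theorem gives the upper bound.
\end{proof}

In particular, for every $M\unlhd G$ we have
\begin{equation}\label{lower}
r(G)\ge r_G(M),\qquad\text{and also}\qquad r(G)\ge r(\oG)+c(G)-1 .
\end{equation}

\begin{thm}\label{simple}
Let $A$ be an almost simple group with socle $S$.
\begin{enumerate}[\rm(1)]
\item $r_A(S)=2$ if and only if $S\in\cL$ or $A\in\cA_1\cup\cA_2$. In this case, every block of $S$ is $A$-real if and only if $A\notin\cA_2$.
\item The number of $\Aut(S)$-orbits of real blocks of $S$ tends to infinity as $|S|\to\infty$ with $S\notin\cL$.
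\end{enumerate}
\end{thm}
\begin{proof}
Facts (F1)--(F4) settle the groups in $\cL\cup\cM\cup\{M_{22},M_{24}\}$. The groups $\mathsf A_6$ and ${}^2F_4(2)'$ each have two non-principal blocks. These contain real characters of defect zero, of degree $8$ and $2048$ respectively, which are fused exactly in the extensions listed in $\cA_1$.

\medskip\noindent\textbf{Alternating groups.} Let $n\geq7$. The blocks of $\mathsf S_n$ correspond to the triangular numbers $d\le n$ with $d\equiv n\pmod2$ \cite{JK}. If $d<n$, the defect groups are not contained in $\mathsf A_n$. The block then covers a single block of $\mathsf A_n$, which is real. For $n\in\{7,8,9,11,13\}$ there are exactly two values of $d$, and both are less than $n$. For $n\in\{12,14\}$ and for $n\ge16$ there are at least three values $d<n$, and their number tends to infinity. For $n\in\{10,15\}$ there are two values $d<n$. In addition, the character with $d=n$ splits into two real characters of $\mathsf A_n$, with fields of values $\mathbb Q(\sqrt{21})$ and $\mathbb Q(\sqrt5)$ respectively.

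\medskip\noindent\textbf{Sporadic groups.} We use \cite{atlas,landrock}. Each of $M_{12}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_2$ and $B$ has exactly two blocks. The non-principal blocks of $McL$ are one block of defect $1$ and two complex conjugate pairs of defect zero, of degrees $896$ and $9856$. The outer automorphism interchanges the second pair. The non-principal blocks of $Th$ have defect zero. They are given by a real character of degree $30507008$ and a complex conjugate pair of degree $4096000$.

The group $J_3$ has real characters of defect zero of degrees $1920$ and $2432$. The group $J_4$ has three such characters of degree $1981808640$, and $\Out(J_4)=1$. Each remaining group has non-principal real blocks of the two defects shown:
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
J_1&Co_3&He&O'N&HN&Ly&Fi_{22}&Fi_{23}&Fi_{24}'&M\\\hline
0,1&1,3&0,3&0,3&0,4&0,7&0,1&1,3&0,3&0,4
\end{array}
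\]

\noindent\textbf{Groups of Lie type in odd characteristic.} Let $S$ be defined over $\mathbb F_q$, and use the notation of Subsection~\ref{lie}. By Lemma~\ref{bs}, we have $r_A(S)\ge3$ whenever $G^*$ has real semisimple elements of two different odd orders greater than $1$. All semisimple elements of $\SL_2(q^a)$ and of $G_2(q)$ are real, so the following subgroups supply such elements.
\begin{itemize}
\item If $G^*$ is a spin group of dimension at least $7$, or an exceptional group other than ${}^2G_2(q)$, it contains $G_2(q)$. If $G^*$ is linear, unitary or symplectic of dimension at least $6$, it contains $\SL_2(q^3)$. In both cases we use the orders $q^2+q+1$ and $q^2-q+1$.
\item The group ${}^2G_2(q)$ with $q\ge27$ contains $\PSL_2(q)$. We use the orders $(q-1)/2$ and $(q+1)/4$.
\item The groups $\Sp_4(q)$, $\SL_4^\epsilon(q)$ and $\SL_5^\epsilon(q)$ contain $\SL_2(q^2)$. For $q>3$ we use odd primes dividing $q^2-1$ and $q^2+1$.
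\item The groups $\SL_2(q)$ and $\SL_3^\epsilon(q)$ contain $\SL_2(q)$. This suffices unless the odd part of $q^2-1$ is $1$ or a prime, that is, unless $q\in\{3,5,7,9\}$.
\end{itemize}
The groups $\PSL_2(5)$, $\PSL_2(7)$, $\PSL_2(9)$, $\mathrm{PSp}_4(3)$, $\PSL_3^\epsilon(3)$ and ${}^2G_2(3)'$ have already been treated. We are left with $S=\PSL_n^\epsilon(q)$, where $(n,q)$ is $(3,5)$, $(3,7)$, $(3,9)$, $(4,3)$ or $(5,3)$.

Suppose that $q\ne9$. The eigenvalues of a real semisimple element are permuted by inversion and by $a\mapsto a^q$. Hence $G^*$ has exactly one non-trivial real semisimple class $s^{G^*}$ of odd order. The order of $s$ is $3$ if $n=3$, and $5$ otherwise. The block of $G$ with label $s$ covers a single block of $S$, because it contains a character that is irreducible on $S$. Indeed, if $\ZZ(G^*)$ is a $2$-group, we take $\chi_s$. Otherwise $n=|\ZZ(G^*)|=3$ and $s$ has eigenvalues $1,\omega,\omega^2$. We then take $\chi_{st}$, where $st$ has eigenvalues $1,-\omega,-\omega^2$.

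If $A\le G$, then an $A$-real block has a label $s'$ with $s'^{-1}$ conjugate to $s'z$, for some central $z$ of odd order. Multiplying $s'$ by the square root of $z$ in $\langle z\rangle$ makes it real. Thus $r_A(S)=2$. Now let $y\in G^*$ have prime order greater than $5$ dividing $q^2+\epsilon q+1$. Then $\chi_y$ is irreducible on $S$, and the block of $(\chi_y)_S$ is not $G$-real. If $A\not\le G$, then $A$ contains an element acting on $\Irr(G)$ as complex conjugation. This block is then $A$-real, so $r_A(S)\geq3$.

Suppose that $q=9$. Then $S=G$, and $G^*$ has two real classes of order $5$. If $r_A(S)=2$, some $a\in A$ interchanges them, so $a$ acts on labels by $s\mapsto s^3$ or by $s\mapsto s^{-3}$. For $\epsilon=+$, the element $a^3$ inverts the labels of order $7$ or those of order $13$. For $\epsilon=-$, the element $a^2$ maps each label of order $73$ to a conjugate of its inverse. Either way there is a third orbit of $A$-real blocks. This proves (1).

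It remains to prove (2) for these groups. A classical group $G^*$ of large rank contains $\SL_2(q^a)$ for many values of $a$. Zsigmondy's theorem then gives real semisimple elements of many different odd prime orders, and Lemma~\ref{bs} applies. If the rank is bounded, note that $G^*$ contains $\SL_2(q)$ or $\PSL_2(q)$. So it has a cyclic subgroup of odd order at least $(q-1)/2$ consisting of real semisimple elements. A semisimple class meets this subgroup in boundedly many elements, $|\ZZ(G^*)|$ is bounded, and $|\Out(S)|=O(\log q)$. So the number of $\Aut(S)$-orbits of blocks $b_s$ tends to infinity with $q$.
\end{proof}

\section{Proof of the main results}

We begin with groups satisfying $\OO(G)=1$. For such a group, put $Q=\OO_2(G)$ and $C=\CC_G(QI)$. Then $F=QIU$ and $\CC_G(F)=\ZZ(Q)$. It follows that
\[
C\cap F=U\ZZ(Q)=C\cap U\CC_G(U).
\]
Hence $W=CF/F$ embeds $G$-equivariantly in $\Pi=G/U\CC_G(U)$. A block of $F$ is given by a choice of one block for each component. Its \emph{support} is the set of components at which this choice is non-principal.

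For $g\in G$, a \emph{$g$-piece} is a set of one of the following two kinds. The first is a single component with type in $\cM$ on which $g$ induces an outer automorphism. The second is a pair of components with type in $\cM$ that are interchanged by $g$, and on which $g^2$ induces inner automorphisms. Distinct $g$-pieces are disjoint. Let $\Delta$ be the set of all non-principal blocks of the active components with type in $\cM$. By (F3), the stabilizer in $G$ of such a block of $L$ is $L\CC_G(L)$. So a point of $\Delta$ lies in a $2$-cycle of $g$ exactly when its component lies in a $g$-piece.

\begin{lem}\label{layer}
Suppose that $\OO(G)=1$.
\begin{enumerate}[\rm(1)]
\item The support of a $G$-real block of $F$ consists of active components. In particular, $r_G(F)=r_G(U)$.
\item Every union of $g$-pieces is the support of a $G$-real block. Every active component with type in $\cM$ lies in a $g$-piece for some $g$.
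\item If $D$ is a defect group of a $G$-real block of $F$, then every odd-order element of $\CC_G(D)$ maps into $W$.
\item $r(G)=1$ if and only if $U=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A $2$-element of $G$ fixes every block of every inert component with type in $\cM$. Now use (F1) and (F2).

(2) On a piece $\{L\}$ choose any non-principal block. On a piece $\{L,L^g\}$ choose a non-principal block $\delta$ of $L$ together with $(\delta^\circ)^g$. Then $g$ maps the resulting block of $F$ to its complex conjugate. Next, each $\delta\in\Delta$ is moved by a $2$-element, so it lies in a $2$-cycle of a power of that element.

(3) By (1), $D$ contains $Q$ and a Sylow $2$-subgroup of each inert component $L$. So an odd-order element of $\CC_G(D)$ normalizes $L$, and by (F1) it induces an inner automorphism on $L$. It therefore lies in $IC$.

(4) If $U\ne1$, then $r_G(F)\ge2$ by (F1) and (2). If $U=1$, then $W=1$, and we apply (1), (3) and Theorem~\ref{cover}.
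\end{proof}

Together with \eqref{quot} and \eqref{lower}, part (4) recovers the theorem of Zeng and Jiang.

Let $W_1$ consist of the elements of $W$ that normalize every active component and induce inner automorphisms on those with type outside $\cL$. It embeds in a direct product of groups $\Out(S)$ with $S\in\cL$. By (F4), its elements of odd order form a normal subgroup $W_0$ of $G/F$.

\begin{lem}\label{steinberg}
Suppose that $\OO(G)=1$ and that some component has type in $\cL$. Then $W_0$ contains at most $r(G)-1$ real classes of $G/F$. If $G$ has only two blocks, then $W_0=1$.
\end{lem}
\begin{proof}
Let $J$ be the product of the components with type in $\cL$, and let $J'$ be the product of the others. Put $Z=\ZZ(Q)$, and let $R$ be the preimage of $W_0$ in $\CC_G(QJ')$. Then $R\unlhd G$, $Z\le\ZZ(R)$ and $R/JZ\cong W_0$. The product of the Steinberg characters of the simple factors of $JZ/Z$ is real and $G$-invariant. Its unique real extension $\psi$ to $R/Z$ is therefore $G$-invariant. By Gallagher's theorem, the characters $\psi\mu$ with $\mu\in\Irr(W_0)$ are distinct irreducible characters of $R/Z$, and they have defect zero. So $\Irr(W_0)$ injects into the set of non-principal blocks of $R$, compatibly with $G$ and with complex conjugation. Both assertions follow, the first by \eqref{lower}.
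\end{proof}

\begin{thm}\label{corefree}
If $\OO(G)=1$, then $r(G)=2$ if and only if condition {\rm(1)} or {\rm(2)} of Theorem~\ref{A} holds.
\end{thm}
\begin{proof}
Put $A=G/\CC_G(U)$. We claim that $r_G(U)=2$ if and only if either $U$ is a single component with type in $\cL$, or $A\in\cA_1\cup\cA_2$. If $U$ is a single component, this is Theorem~\ref{simple}. So assume that $U$ has $n\ge2$ components.

Suppose that $r_G(U)=2$. Then the non-empty supports of $G$-real blocks are all conjugate. If an active component $L$ had type outside $\cM$, then $\{L\}$ would be such a support. By (F1) and Lemma~\ref{layer}(2), a second active component would give either a support of size $2$ or a support of a different type. So all active components have type in $\cM$, and $\Pi$ acts faithfully on $\Delta$.

By Lemma~\ref{layer}(2), no element has two pieces. So an involution of $\Pi$ moves exactly the points of $\Delta$ that belong to one piece. The pieces of any two involutions meet, since otherwise their product would have two pieces. Every active component lies in the piece of an involution, and $n\ge2$. As all pieces have the same size, they are all pairs. Thus $\Pi$ acts faithfully on the $n$ components. Its involutions are transpositions, no two of them are disjoint, and together they move every component. Hence $n\le3$, $\Pi=\mathsf S_n$ and $A\cong S\wr\mathsf S_n$ with $S\in\cM$.

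For such a wreath product, the non-principal $G$-real blocks are the conjugates of the blocks $(\delta,\delta^\circ)$ supported on two components. So $r_G(U)-1$ is half the number of non-principal blocks of $S$. By (F3), the claim follows.

Suppose that $r(G)=2$. Then $r_G(U)=2$ by Lemma~\ref{layer} and \eqref{lower}, so the claim applies. If $U$ has type in $\cL$, then $W=W_1$, and $w(G)=1$ by Lemma~\ref{steinberg}.

Conversely, assume (1) or (2). Then $r_G(F)=2$. Let $D$ be a defect group of a $G$-real block of $F$, and let $x\in\CC_G(D)$ have odd order, with $xF$ real in $G/F$. By Theorem~\ref{cover}, it suffices to show that $x\in F$. We have $xF\in W$ by Lemma~\ref{layer}(3), and this settles case (1). In case (2), the group $\Pi$ is a $2$-group or has order $3$, unless $A\cong S\wr\mathsf S_3$. In that case the block is principal on some active component, and $x$ normalizes this component. So $x$ always has trivial image in $\Pi$, and $x\in F$.
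\end{proof}

We now turn to groups with a non-trivial real class in $\OO(G)$.

\begin{thm}\label{core}
Suppose that $c(G)=2$ and $U=1$. Then $r(G)=2$ if and only if conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{A}{\rm(3)} hold.
\end{thm}
\begin{proof}
Put $K=\OO(G)$ and $N=\OO^{2'}(G)$. By Lemma~\ref{layer}(4), $r(\oG)=1$.

\medskip\noindent\textbf{Step 1.} \emph{We may assume that $V=[K,N]$ is a minimal normal subgroup of $G$.}

Let $X=[K,N]$, which is non-trivial by Lemma~\ref{odd}, and let $X/Y$ be a chief factor of $G$. Coprime action gives $[X,N]=X$, so $N$ does not centralize $X/Y$. By Lemma~\ref{odd}, the non-trivial real class in $K$ lies in $X\smallsetminus Y$, and $N$ centralizes $Y$. Thus $r(G)=r(G/Y)$ and $c(G/Y)=2$. Condition (i) says that $X\not\le\tI Y$. A chief factor as in (ii) is not centralized by $N$, so it is $G$-isomorphic to $X/Y$. We may therefore replace $G$ by $G/Y$.

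Now (i) says that $V\cap\tI=1$. Put $H=G/\CC_G(V)$, and denote images in $H$ by hats. The real vectors of $V$ form a single $H$-orbit. Let $\lambda$ represent the unique orbit of non-trivial $G$-real characters of $V$. Since $r(G/V)=r(\oG)=1$, we have $r(G)=2$ if and only if exactly one real block covers $\lambda$.

Let $Q$ be a Sylow $2$-subgroup of $\OO_{2',2}(G)$. Both $Q$ and the perfect group $\tI$ are generated by $2$-elements, so they centralize $K/V$. Hence $QV\unlhd G$, $[Q,\tI]\le V$, and $\tI V/V$ is a product of components of $G/V$. By coprime action, if $Q$ or $\tI$ centralizes $V$, then it centralizes $K$.

\medskip\noindent\textbf{Step 2.} \emph{If $\tI$ does not centralize $V$, then {\rm(i)} fails and $r(G)\ge3$.}

Here $V=[V,\tI]\le\tI$. By Theorem~\ref{linear}(2), $|V|=27$ and there is $L\unlhd G$ such that $L/V\cong\SL_3(3)$ acts naturally on $V$. Let $x\in L$ induce a transvection. Since $1+x+x^2$ annihilates $V$, the element $x^3\in V$ depends only on the coset $xV$. It is therefore fixed by $\CC_{L/V}(xV)$. This centralizer contains a Sylow $3$-subgroup of $L/V$, whose fixed space is $[V,x]$, and an involution negating $[V,x]$. So $x^3=1$.

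Let $P$ be the preimage in $L$ of the transvection group of order $9$ with axis $\ker\lambda$. We have shown that $P$ has exponent $3$. In a group of exponent $3$, every commutator $[x,y]$ commutes with $x$. Hence $[x,y]\in\CC_V(x)=\ker\lambda$ for all $x\in P\smallsetminus V$ and $y\in P$. So $P/\ker\lambda$ is abelian, and $\lambda$ has nine extensions to $P$.

The central involution of $L_\lambda/P\cong\SL_2(3)$ inverts $P/V$, so it fixes exactly one extension. Thus $L_\lambda$ has orbits of lengths $1$ and $8$ on the extensions. Let $T^*$ be the stabilizer of $\{\lambda,\overline\lambda\}$ in $G$. Then $P\unlhd T^*$, and $T^*$ has two orbits on the extensions of $\lambda$ and $\overline\lambda$, both closed under complex conjugation. By Theorem~\ref{cover}, two real blocks of $T^*$ cover $\lambda$. The Fong--Reynolds correspondence gives two real blocks of $G$ covering $\lambda$.

\medskip\noindent\textbf{Step 3.} \emph{If $\tI$ centralizes $V$ and $V\le\tI$, then $r(G)\ge3$.}

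Now $\tI$ is a product of components of $G$. Let $\mu$ be a non-trivial $G$-real character of $\OO(\tI)$. If $L$ is a component of $\tI$ with $\mu$ non-trivial on $\OO(L)$, then $L/\OO_2(L)\cong3.M_{22}$. Define two blocks of $\tI$ over $\mu$ as follows. On all such components, take the block of larger defect from (F2), or on all of them take the block of smaller defect. On the other components take the principal block. Each of the two blocks is determined canonically by $\mu$, so it is $G$-real. They are non-principal and have different defects, so $r_G(\tI)\ge3$.

\medskip
From now on we assume (i). Then $\tI$ centralizes $K$ and $Q$. By \eqref{quot} we may factor out $\tI\cap K$, and so assume that $\tI\cap K=1$.

\medskip\noindent\textbf{Step 4.} \emph{If $Q$ centralizes $V$, then {\rm(ii)} holds and $r(G)=2$.}

The preimage of $F$ is $M=K\times Q\tI$, and $r_G(M)=2$ by Lemma~\ref{layer}(1). Since $W=1$, Lemma~\ref{layer}(3) and Theorem~\ref{cover}(1) show that each $G$-real block of $M$ is covered by a unique block of $G$. Also, the image of $\CC_G(V)$ in $\oG$ contains $F$, so its centralizer is a $2$-group.

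\medskip\noindent\textbf{Step 5.} \emph{Suppose that $Q$ does not centralize $V$. Put $G_1=\mathrm N_G(Q)$, and let $T$ be the stabilizer of $\lambda$ in $G_1$. Then $r(G)=1+r(T)$.}

We have $\CC_V(Q)=1$, so $G=V\rtimes G_1$ by the Frattini argument. The blocks of $G$ covering $\lambda$ thus correspond to the blocks of $T$. By Theorem~\ref{linear}(1), some $z\in Q$ inverts $V$, and $H$ is transitive on the non-trivial characters of $V$. Put $Q_0=\CC_Q(V)$. The element $z$ normalizes $T$ and centralizes $T/Q_0$. So it fixes every irreducible Brauer character of $T$, and hence every block of $T$. As $\lambda^z=\overline\lambda$, the correspondence preserves reality.

\medskip
We keep this notation, and put $K_1=K\cap G_1$ and $C=\CC_{G_1}(Q_0\tI)\unlhd G_1$. All $2$-elements of $G_1$ centralize $K_1$. An odd-order element of $C$ that centralizes $\widehat Q$ centralizes $Q\tI$, and $\CC_{\oG}(F)$ is a $2$-group. Hence
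\begin{equation}\label{key}
\text{an odd-order element of $C$ whose image centralizes $\widehat Q$ lies in $K_1$.}
\end{equation}
In particular, $C_0=\CC_C(V)$ is the direct product of $C_0\cap K_1$ and a $2$-group. This $2$-group is normal in $G_1$. So it lies in $Q_0$, and it is central in $C$.

\medskip\noindent\textbf{Step 6.} \emph{Let $x\in(C\cap T)\smallsetminus K_1$ have odd order and centralize $\OO_2(T)$. Then $\widehat x$ has order $3$. Moreover, either $|V|=9$, or $|V|=49$, $K_1\ne1$ and $H_\lambda$ is cyclic.}

By \eqref{key}, $\widehat x$ acts non-trivially on $\OO_2(H)$. Apply Theorem~\ref{hering} to the action on $\Irr(V)$. Case (a) is excluded because $H$ then has a normal $2$-complement. Case (d) is excluded because $\OO_2(H)$ is then cyclic.

Consider case (c). Since $|H_\lambda|=|H|/80$, the element $\widehat x$ has order $3$. So $H$ contains $H_1=2^{1+4}_-.\mathsf A_5$, and the normal subgroup $\widehat C$ contains $H_1$ as well. The stabilizer of $\lambda$ in $2_-^{1+4}$ has order $2$, so $(H_1)_\lambda$ has the form $2.\mathsf A_4$. Let $R$ be the preimage in $C\cap T$ of $\OO_2((H_1)_\lambda)$. Then $R\unlhd T$, and $R/(R\cap K_1)$ is a $2$-group. As $2$-elements centralize $K_1$, a Sylow $2$-subgroup of $R$ is normal, so it lies in $\OO_2(T)$. But $\widehat x$ does not centralize $\OO_2((H_1)_\lambda)$, a contradiction.

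Consider case (b). For $p=3$ there is nothing to prove, so let $p>3$. Modulo scalars $H$ embeds in $\mathsf S_4$. So $p\nmid|H|$, and $H_\lambda$ embeds in $\mathbb F_p^\times$. As $3$ divides the order of $\widehat x$, we get $p=7$, and $\widehat x$ has order $3$ and determinant of order $3$. Since $16$ divides $|H|$, the group $H$ maps onto $\mathsf S_4$. So the product of $\widehat x$ with one of its conjugates is a scalar, and this scalar has order divisible by $3$. It lies in $\widehat C$, so $K_1\ne1$ by \eqref{key}.

\medskip\noindent\textbf{Step 7.} \emph{Let $|V|=9$. Then $3$ divides $|\widehat C|$ if and only if the centralizer of $B=\CC_G(V)/K$ in $\oG$ is not a $2$-group. In that case $\OO(T)$ maps onto a subgroup of order $3$ of $H_\lambda$.}

Here $\OO(H)=1$, so $K$ centralizes $V$. The group $\mathrm F^*(B)$ is the image of $Q_0\tI$. Suppose that a $3$-element $x\in C$ has non-trivial image in $H$. Then $[B,x]\le\ZZ(\mathrm F^*(B))$, which is a $2$-group centralized by $x$. So $x$ centralizes $B$. Conversely, a non-trivial odd-order element of $\CC_{\oG}(B)$ lies outside $B$, because $\OO(\oG)=1$. It lifts to an odd-order element of $C$ with non-trivial image in $H\le\GL_2(3)$.

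If $3$ divides $|\widehat C|$, then $\widehat C\ge\SL_2(3)$. Let $R$ be the preimage in $C\cap T$ of $\OO(H_\lambda)$, a group of order $3$. Then $|R:C_0|=3$, so $R$ has a central Sylow $2$-subgroup. Thus $\OO(R)$ is normal in $T$ and maps onto $\OO(H_\lambda)$.

\medskip\noindent\textbf{Step 8.} \emph{$r(T)=1$ if and only if {\rm(ii)} holds.}

If (ii) fails, then $H_\lambda\cong\mathsf S_3$. By Step 7, some $2$-element of $T$ does not centralize $\OO(T)$. So $r(T)\ge c(T)\ge2$.

Assume (ii), and put $M=(K_1\cap T)\times\OO_2(T)\tI\unlhd T$. The $2$-elements of $T$ centralize $K_1$, and the components of $I$ are inert. So the principal block is the only $T$-real block of $M$. As in Lemma~\ref{layer}(3), an odd-order element of $T$ that centralizes a Sylow $2$-subgroup of $M$ is congruent modulo $M$ to an odd-order element $x\in C\cap T$ centralizing $\OO_2(T)$. Suppose that $xM$ is non-trivial and real in $T/M$. By Steps 6 and 7 and condition (ii), the group $H_\lambda$ is abelian. Reality then gives $\widehat x^{\,2}\in\widehat M$, so $\widehat x\in\widehat{K_1}$. Thus $\widehat x$ centralizes $\widehat Q$, contrary to \eqref{key}. By Theorem~\ref{cover}, $r(T)=1$.
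\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By \eqref{quot} and \eqref{lower}, if $r(G)=2$, then either $c(G)=1$ and $r(\oG)=2$, or $c(G)=2$ and $r(\oG)=1$. When $c(G)=1$ we have $r(G)=r(\oG)$, and Theorem~\ref{corefree} applies. When $c(G)=2$ we apply Lemma~\ref{layer}(4) and Theorem~\ref{core}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Suppose first that $\OO(G)=1$. If $G$ has two blocks, then both are real, so Theorem~\ref{corefree} applies and every block of $F$ is $G$-real. This excludes inert components with type in $\cM$, as well as the groups in $\cA_2$. If $U$ has type in $\cL$, then $W$ is a $2$-group by Lemma~\ref{steinberg}. Conversely, assume the stated conditions with (1) or (2). Then $F$ has two orbits of blocks, both $G$-real, and $W$ is a $2$-group. Lemma~\ref{layer}(3) and Theorem~\ref{cover}(1) show that $G$ has two blocks.

Now suppose that $V=\OO(G)\neq1$. If $G$ has two blocks, then $\oG$ has one block, so all its components have type $M_{22}$ or $M_{24}$. Also $G$ has two orbits on $\Irr(V)$, and hence two classes in $V$. So $V$ is elementary abelian and $c(G)=2$, and Theorem~\ref{core} gives $\tI\cap V=1$. It remains to show that, under these conditions, $G$ has two blocks if and only if the last condition in (3) holds.

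We follow the proof of Theorem~\ref{core}, now with $K=V$. By Lemma~\ref{layer}(3) and Theorem~\ref{cover}(1), the group $\oG$ has one block. In the situation of Step 4, the group $G$ has two blocks and the condition holds. Otherwise $K_1=1$, and $G$ has two blocks exactly when $T$ has one. If the condition fails, then $\OO(T)\ne1$ by Step 7. If it holds, Steps 6 and 7 show that no non-trivial odd-order element of $C\cap T$ centralizes $\OO_2(T)$. The subgroup $M$ of Step 8 has a single block, so $T$ has one block by Theorem~\ref{cover}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{quot} and \eqref{lower}, we may assume that $\OO(G)=1$. Put $r=r(G)$.

(1) Suppose that $j$ components have type outside $\cM\cup\{M_{22},M_{24}\}$. By (F1), the group $F$ has real blocks with supports of each size $0,1,\dots,j$. So $j\le r-1$. For $G=(S\times\mathsf C_2)\wr\mathsf S_j$ with $S\in\cL$, we have $W=1$ and $r_G(F)=j+1$. Hence $r=j+1$ by Lemma~\ref{layer}(3) and Theorem~\ref{cover}.

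(2) By Lemma~\ref{layer}(2), each $g\in G$ has at most $r-1$ pieces. So at most $8(r-1)$ points of $\Delta$ lie in $2$-cycles of $g$, and Lemma~\ref{perm} bounds $|\Delta|$. Together with (1), this bounds $n$. If $L$ is a component of type $S$, then real blocks of $L$ in different $\Aut(S)$-orbits give non-conjugate real blocks of $F$. So Theorem~\ref{simple}(2) bounds $h$.

It follows that $|W:W_1|$ is bounded. If no component has type in $\cL$, then $W_1=1$. So in every case, by Lemma~\ref{steinberg}, at most $r$ orbits of $G$ on $\IBr(W_1)$ are closed under complex conjugation. Each such orbit on $\IBr(W)$ lies over one of these. At most $|W:W_1|$ members of $\IBr(W)$ lie over a given member of $\IBr(W_1)$. Thus $w(G)\le r\,|W:W_1|$.

(3) Let $b$ be a $G$-real block of $F$ with stabilizer $T$. A class of $G/F$ contains at most $|G:T|$ classes of $T/F$. By Lemma~\ref{layer}(3) and Theorem~\ref{cover}, at most $|G:T|\,w(G)$ real blocks cover $b$. Summing over the orbits shows that $r$ is at most $w(G)$ times the number of blocks of $U$. By (F4), that number is at most $h^n$.
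\end{proof}

Finally, let $E$ be the central product of $m$ copies of $3.M_{22}$ with a common centre of order $3$. Let $G=E.2$, where an outer involution acts simultaneously on all the copies. Then $c(G)=2$, $n=0$, $h=2$ and $w(G)=1$. By (F2), the group $E$ has $2^m$ blocks over a non-trivial central character. They are $G$-real and pairwise non-conjugate, so $r(G)>2^m$. Thus the hypothesis $c(G)=1$ in Theorem~\ref{C}(3) cannot be removed.

\end{document}
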